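\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\M}{\mathbf{M}}
\newcommand{\KPI}{\mathrm{KPI}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\coll}{\textrm{-collection}}

\begin{document}
\title{On comparing fragments of collection\\ by saturation and reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\M$ be Mac Lane set theory with transitive containment and without choice. This paper gives short proofs of the following two results of McKenzie. For every $n \geq 1$,
\begin{enumerate}
\item the existence of a transitive model of Zermelo Set Theory with $\Pi_n$-collection follows from $\M$, $\Pi_{n+1}$-collection and $\Sigma_{n+2}$-induction on $\omega$,
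\item over $\M$, the schemes of $\Pi_{n+1}$-collection and strong $\Pi_n$-collection have the same $\Pi_{n+3}$ consequences.
\end{enumerate}
We prove (2) by taking the hull of a model in a saturated elementary extension. The argument uses no truth predicates, ranks or sequences of nonstandard length, and it also works for $n=0$, with or without powerset and choice. We prove (1) by closing off under witnesses once. The same two arguments give the versions of these results for Kripke-Platek Set Theory with Infinity and $V=L$.
\end{abstract}

\section{Introduction}

In \cite{mck19} McKenzie determines how the levels of the collection scheme compare over the weak set theory $\M$ of Mathias \cite{mat01}. His main result \cite[Theorems 4.4 and 4.6]{mck19} is that, for every $n \geq 1$,
\begin{enumerate}
\item the existence of a transitive model of $\mathrm{Z}+\Pi_n\coll$ is provable in $\M+\Pi_{n+1}\coll+\Sigma_{n+2}\textrm{-induction on }\omega$,
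\item $\M+\Pi_{n+1}\coll$ is a $\Pi_{n+3}$-conservative extension of $\M$ plus strong $\Pi_n$-collection.
\end{enumerate}
He also obtains (2) for $n=0$ in the presence of choice, and versions of both statements over $\KPI+V=L$.

The proofs in \cite{mck19}, which build on \cite{res87} and \cite{flw16}, use sequences of ranks $V_\alpha$ whose terms are partially elementary in the universe. Each term is produced as the union of an infinite sequence of the same kind one level lower, so the construction is an induction on $n$ with a separate base case. Statement (2) is then proved by taking such a sequence of nonstandard length in a recursively saturated model and cutting it at the standard terms. The case $n=0$ requires a further construction, using hereditary cardinality and the Takahashi hierarchy.

Here the two statements are proved independently, and neither proof needs these nested sequences. In section \ref{Sec:Conservativity} we prove (2). Given a model of strong $\Pi_n$-collection, we pass to a saturated elementary extension and keep only the members of old sets. Strong collection makes this hull $\Sigma_{n+1}$-elementary in the extension, and saturation makes it a model of $\Pi_{n+1}$-collection. Nothing is constructed inside the model. In section \ref{Sec:Reflection} we prove (1). It suffices that each rank in a sequence contains witnesses for statements about the previous one. The ranks themselves need not be elementary, and so one application of induction on $\omega$ is enough. Section \ref{Sec:KP} reads off the results for $\KPI+V=L$.

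What we offer is a shorter route to known results, and its ingredients have a history. Statement (2) is the set-theoretic form of the conservation theorem of Friedman and Paris for $B\Sigma_{n+1}$ over $I\Sigma_n$ (see \cite{par81}). A general form of it, for collection over bounding in a weak base theory, already appears in Quinsey's thesis \cite[Theorem 4.2]{qui80}, in a chapter that develops a method of Friedman. The hull comes from Gaifman's splitting theorem \cite{gai72}, and Chen \cite[\S 4]{che25} shows that its partial elementarity characterises strong collection. We reprove the direction that we need. Obtaining collection or choice principles from saturation is a familiar device in arithmetic: see \cite{bs75} and \cite{avi02}, and compare the model-theoretic conservation proofs in \cite{bus87} and \cite{fer95}. Section \ref{Sec:Reflection} is the Montague-L\'{e}vy reflection argument with attention to complexity. It retains from \cite{mck19} the idea of collecting finite sequences of ranks and then minimising.

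\section{Background} \label{Sec:Background}

The theory $\M^-$ consists of extensionality, emptyset, pair, union, infinity, $\Delta_0$-separation, set foundation (every nonempty set has an $\in$-minimal member) and $\mathrm{TCo}$ (every set is included in a transitive set). Each of these axioms can be written as a $\Pi_2$-sentence. Adding powerset gives $\M$. Adding $\Delta_0$-collection and $\Pi_1$-foundation to $\M^-$ gives $\KPI$. Zermelo Set Theory, $\mathrm{Z}$, is $\M$ with full separation and without $\mathrm{TCo}$.

For a class of formulae $\Gamma$, we use the following schemes, in which $\phi \in \Gamma$ may have parameters:
\begin{itemize}
\item[] ($\Gamma$-collection)
$$(\forall x \in w)\exists y\, \phi(x,y) \Rightarrow \exists C (\forall x \in w)(\exists y \in C)\phi(x,y),$$
\item[] (strong $\Gamma$-collection)
$$\exists C(\forall x \in w)(\exists y\, \phi(x,y) \Rightarrow (\exists y \in C)\phi(x,y)),$$
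\item[] ($\Gamma$-induction on $\omega$)
$$\phi(0) \land (\forall k \in \omega)(\phi(k) \Rightarrow \phi(k+1)) \Rightarrow (\forall k \in \omega)\phi(k).$$
\end{itemize}
Strong $\Gamma$-collection clearly implies $\Gamma$-collection. We write $\vec{x} \in w$ to mean that every entry of $\vec{x}$ is in $w$. Cartesian products exist in $\M^-+\Delta_0\coll$ \cite[\S I.3]{bar75}, and coding tuples does not raise L\'{e}vy complexity. So $x$ and $y$ may be replaced by tuples in both collection schemes: collect the codes and enlarge $C$ to a transitive set. In particular, each scheme for $\Pi_n$-formulae implies the same scheme for $\Sigma_{n+1}$-formulae.

The facts in the next lemma are standard. We include their proofs for completeness.

\begin{lemma} \label{Th:Basic}
Let $n \in \omega$. The following hold in $\M^-+\Pi_{n+1}\coll$.
\begin{itemize}
\item[(i)] Strong $\Pi_n$-collection.
\item[(ii)] Separation and foundation for $\Sigma_{n+1}$- and $\Pi_{n+1}$-formulae, and hence $\KPI$.
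\item[(iii)] For $i \leq n+2$, the classes $\Sigma_i$ and $\Pi_i$ are closed, up to equivalence, under bounded quantification.
\item[(iv)] If $\phi$ is $\Sigma_{n+2}$ and $(\forall x \in w)\exists y\,\phi$, then there is a set $C$ such that $(\forall x \in w)(\exists y \in C)\phi$ and $(\forall y \in C)(\exists x \in w)\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $\phi \in \Pi_n$, apply collection to the $\Pi_{n+1}$-formula $\phi(x,y) \lor \forall z \neg\phi(x,z)$, which has a solution $y$ for every $x$.

(ii) Suppose that $i \leq n$ and $\Pi_i$-separation holds. If $\phi \in \Pi_i$ and $C$ is given by (i), then $\{x \in w \mid \exists y\,\phi\}$ is the domain of $\{\langle x,y\rangle \in w \times C \mid \phi\}$. This gives $\Sigma_{i+1}$-separation and, by taking complements, $\Pi_{i+1}$-separation. For foundation, intersect the class with a transitive set that meets it, and apply set foundation.

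(iii) If $i \leq n+1$ and $\phi \in \Pi_i$, then $(\forall x \in w)\exists y\,\phi$ is equivalent to $\exists C(\forall x \in w)(\exists y \in C)\phi$. Now use induction on $i$ and duality.

(iv) Write $\phi$ as $\exists z\,\psi$ with $\psi \in \Pi_{n+1}$, and choose $D$ with $(\forall x \in w)(\exists y,z \in D)\psi$. By (ii) and (iii), $C=\{y \in D \mid (\exists x \in w)(\exists z \in D)\psi\}$ is a set, and it is as required.
\end{proof}

Structures are written $\mathcal{M}, \mathcal{N}, \ldots$, with domains $M, N, \ldots$, and $\mathcal{N} \prec_i \mathcal{K}$ means that $\mathcal{N}$ is a $\Sigma_i$-elementary substructure of $\mathcal{K}$. Every infinite structure $\mathcal{M}$ has an $|M|^+$-saturated elementary extension \cite[\S 5.1]{ck90}. In such an extension, a finitely satisfiable set of formulae in one free variable that mentions at most $|M|$ parameters is realised.

\section[The strength of collection]{The strength of $\Pi_{n+1}$-collection} \label{Sec:Conservativity}

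In this section we prove (2) for every $n \in \omega$. When $c$ is an element of a structure $\mathcal{K}$, we write $c^*$ for $\{x \in K \mid \mathcal{K} \models x \in c\}$.

\begin{lemma} \label{Th:Hull}
Let $n \in \omega$ and let $\mathcal{M}$ satisfy $\M^-$ and strong $\Pi_n$-collection. Let $\mathcal{K}$ be an $|M|^+$-saturated elementary extension of $\mathcal{M}$, and let $\mathcal{N}$ be the substructure of $\mathcal{K}$ with domain
$$N=\bigcup_{c \in M} c^*.$$
Then $M \subseteq N$, $\mathcal{N} \prec_{n+1} \mathcal{K}$ and $\mathcal{N} \models \Pi_{n+1}\coll$.
\end{lemma}

\begin{proof}
The set $M$ is closed under the operations $\{c\}$, $\bigcup c$ and $c \cup d$ of $\mathcal{K}$. These show, respectively, that $M \subseteq N$, that $a^* \subseteq N$ whenever $a \in N$, and that each finite tuple from $N$ lies in a single $c^*$ with $c \in M$. The second fact gives $\mathcal{N} \prec_0 \mathcal{K}$.

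Suppose that $i \leq n$ and $\mathcal{N} \prec_i \mathcal{K}$. Let $\phi(\vec{x},\vec{y})$ be $\Pi_i$, and let $\vec{a} \in c^*$ with $c \in M$. By strong collection there is $d \in M$ such that
$$(\forall \vec{x} \in c)(\exists \vec{y}\,\phi(\vec{x},\vec{y}) \Rightarrow (\exists \vec{y} \in d)\phi(\vec{x},\vec{y}))$$
holds in $\mathcal{M}$, and hence in $\mathcal{K}$. So if $\mathcal{K} \models \exists \vec{y}\,\phi(\vec{a},\vec{y})$, then there are witnesses in $d^* \subseteq N$. Thus $\mathcal{N} \prec_{i+1} \mathcal{K}$, and by induction $\mathcal{N} \prec_{n+1} \mathcal{K}$.

Now let $\phi(x,y)$ be a $\Pi_{n+1}$-formula with parameters in $N$, let $w \in N$, and suppose that $\mathcal{N} \models (\forall x \in w)\exists y\,\phi(x,y)$. Put
$$\Xi(x)=\{x \in w\} \cup \{\neg(\exists y \in c)\phi(x,y) \mid c \in M\}.$$
Every $a \in w^*$ is in $N$, so it has a witness in $c^*$ for some $c \in M$, and this is also a witness in $\mathcal{K}$. Therefore $\Xi$ is not realised in $\mathcal{K}$. By saturation, some finite part of $\Xi$ is not realised. If $C \in M$ is the union of the finitely many sets $c$ in that part, then
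$$\mathcal{K} \models (\forall x \in w)(\exists y \in C)\phi(x,y).$$
The same holds in $\mathcal{N}$, because $C \in N$, both $w^*$ and $C^*$ are included in $N$, and $\phi$ is absolute.
\end{proof}

\begin{theorem} \label{Th:Conservativity}
Let $n \in \omega$, and let $T$ be $\M^-$ or $\M$, extended by any set of $\Pi_{n+2}$-sentences. Then $T+\Pi_{n+1}\coll$ and $T+\textrm{strong }\Pi_n\coll$ prove the same $\Pi_{n+3}$-sentences.
\end{theorem}

\begin{proof}
The first theory includes the second by Lemma \ref{Th:Basic}(i). Conversely, suppose that the second theory does not prove $\forall \vec{x}\,\neg\theta(\vec{x})$, where $\theta$ is $\Pi_{n+2}$. Take a model $\mathcal{M}$ of that theory and $\vec{a} \in M$ with $\mathcal{M} \models \theta(\vec{a})$. Let $\mathcal{K}$ and $\mathcal{N}$ be as in Lemma \ref{Th:Hull}.

Since $\mathcal{N} \prec_{n+1} \mathcal{K}$, every $\Pi_{n+2}$-statement with parameters in $N$ that holds in $\mathcal{K}$ holds in $\mathcal{N}$. This covers $\theta(\vec{a})$ and every axiom of $T$ other than powerset. If $T$ includes powerset and $b \in c^*$ with $c \in M$, then in $\mathcal{K}$ the set $\mathcal{P}(b)$ belongs to $\mathcal{P}(\mathcal{P}(\bigcup c))$, which is an element of $M$. So $\mathcal{P}(b)$ lies in $N$, and it is the powerset of $b$ in $\mathcal{N}$. Thus $\mathcal{N}$ satisfies $T+\Pi_{n+1}\coll+\theta(\vec{a})$, and the first theory does not prove $\forall \vec{x}\,\neg\theta(\vec{x})$.
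\end{proof}

Taking $T=\M$ gives (2). The Axiom of Choice, stated in terms of choice functions, is $\Pi_2$. So Theorem \ref{Th:Conservativity} also contains the versions with choice, including the case $n=0$ \cite[Theorem 3.4(II)]{mck19}.

\section[The strength of collection with induction]{The strength of $\Pi_{n+1}$-collection with induction on $\omega$} \label{Sec:Reflection}

In this section we prove (1). Since (1) speaks about all coded instances of a scheme, we need the usual partial truth definitions. We use two textbook facts about $\KPI$ (see \cite[Chapters I--III]{bar75}): the function $u \mapsto u^{<\omega}$ is total and $\Sigma_1$, and satisfaction in set structures is $\Delta_1$, with coded $\Delta_0$-formulae absolute between transitive sets.

Let $\Sat_0(\psi,\vec{a})$ say that the coded $\Delta_0$-formula $\psi$ holds of $\vec{a}$ in some, or equivalently every, transitive set containing the entries of $\vec{a}$. This is $\Delta_1$. Up to logical equivalence, the $\Pi_{i+1}$-formulae are the formulae $\neg\exists \vec{y}\,\psi$ with $\psi \in \Pi_i$. For each standard $i$ define
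$$\Sat_{i+1}(\neg\exists \vec{y}\,\psi,\vec{a}) \iff \neg\exists \vec{b}\;\Sat_i(\psi,\vec{a}\vec{b}).$$
Then $\Sat_i$ is $\Pi_i$ for $i \geq 1$, and so $\Sat_0,\ldots,\Sat_n$ are all $\Sigma_{n+1}$.

Choice is not available, so we close off under witnesses along a hierarchy. The following variant of a standard notion records what we need from it.

\begin{definition}
A \emph{resolution} is a definable class of transitive sets, called \emph{levels}, that is linearly ordered by $\in$ and whose union is the universe.
\end{definition}

\begin{lemma} \label{Th:Reflection}
Let $n \in \omega$. Assume $\M^-$, $\Pi_{n+1}$-collection and $\Sigma_{n+2}$-induction on $\omega$. Given a $\Sigma_{n+2}$ resolution, there is a sequence of levels $\langle A_k \mid k \in \omega\rangle$ with $\omega \in A_0 \in A_1 \in \cdots$ whose union satisfies strong $\Pi_n$-collection.
\end{lemma}

\begin{proof}
Write $u \lhd v$ if $u \in v$ and, for every $i \leq n$, every coded $\psi(\vec{x},\vec{y}) \in \Pi_i$ and all $\vec{a} \in u$,
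$$\exists \vec{b}\;\Sat_i(\psi,\vec{a}\vec{b}) \Rightarrow (\exists \vec{b} \in v)\,\Sat_i(\psi,\vec{a}\vec{b}).$$
Once $u^{<\omega}$ and $v^{<\omega}$ are given, this condition is built from $\Sigma_{n+1}$-formulae by connectives and bounded quantifiers. So $\lhd$ is $\Sigma_{n+2}$ by Lemma \ref{Th:Basic}(iii). For any $u$, strong $\Sigma_{n+1}$-collection over $\omega \times u^{<\omega}$, applied for each $i \leq n$, gives a set $C$ containing the required witnesses. Any level $v$ with $\{u,C\} \in v$ then satisfies $u \lhd v$.

Call a finite sequence of levels $f$ a \emph{chain} if $\omega \in f(0) \lhd f(1) \lhd \cdots$. This is a $\Sigma_{n+2}$ property. There is a chain of length one, and every chain can be extended. So $\Sigma_{n+2}$-induction on $\omega$ gives chains of every positive length, and Lemma \ref{Th:Basic}(iv) gives a set $F$ of chains that has members of every positive length. Using set foundation, let
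$$A_k=\textrm{the $\in$-least element of }\{f(k) \mid f \in F \land k \in \mathrm{dom}(f)\}.$$
The sequence $\langle A_k \mid k \in \omega\rangle$ is a $\Delta_0$-definable subset of $\bigcup F$, and $\omega \in A_0$. Given $k$, take $f \in F$ with $f(k+1)=A_{k+1}$. Then $f(k) \lhd A_{k+1}$, and $A_k$ is equal to or a member of $f(k)$. Since levels are transitive, $A_k \lhd A_{k+1}$.

Let $A=\bigcup_{k \in \omega} A_k$, a transitive set. For $i \leq n$, coded $\psi \in \Pi_i$ and $\vec{a} \in A$, we have
\begin{equation} \label{Eq:Agreement}
\langle A,\in\rangle \models \psi(\vec{a}) \iff \Sat_i(\psi,\vec{a}). \tag{$*$}
\end{equation}
For $i=0$ this is the definition of $\Sat_0$. It passes from $i$ to $i+1$ because $\vec{a}$ lies in some $A_k$, and then $A_k \lhd A_{k+1}$ shows that $\exists \vec{b}\;\Sat_i(\psi,\vec{a}\vec{b})$ has witnesses in $A$ whenever it is true.

Finally, let $\phi(x,y,\vec{z})$ be a coded $\Pi_n$-formula and let $w,\vec{p} \in A$, say $w,\vec{p} \in A_k$. Then $w \subseteq A_k$, so (\ref{Eq:Agreement}) and $A_k \lhd A_{k+1}$ give
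$$\langle A,\in\rangle \models (\forall x \in w)(\exists y\,\phi(x,y,\vec{p}) \Rightarrow (\exists y \in A_{k+1})\phi(x,y,\vec{p})).$$
As $A_{k+1} \in A$, this is strong $\Pi_n$-collection.
\end{proof}

It remains to check that the cumulative hierarchy is available. This is well known (compare \cite[Proposition 6.28]{mat01}), and the usual proof goes through.

\begin{lemma} \label{Th:Ranks}
In $\M+\Pi_2\coll$, the sets $V_\beta$ form a $\Sigma_2$ resolution.
\end{lemma}

\begin{proof}
Call $h$ a \emph{tower} if it is a function on an ordinal and
$$\forall x(\forall \beta \in \mathrm{dom}(h))(x \in h(\beta) \iff (\exists \gamma \in \beta)(x \subseteq h(\gamma))).$$
This is a $\Pi_1$ condition. Two towers can have no least point of disagreement, so they agree on their common domain. Write $V_\beta$ for the common value at $\beta$, when there is one. The class of these values is $\Sigma_2$. If $\gamma<\beta$, then the displayed condition gives $V_\gamma \subseteq V_\beta$ and $\mathcal{P}(V_\gamma) \subseteq V_\beta$. So the values are transitive and linearly ordered by $\in$. Any tower $h$ can be extended by one step, by separating the next value from $\mathcal{P}(\bigcup \mathrm{rng}(h))$.

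Suppose that some set belongs to no $V_\beta$. By $\Pi_2$-foundation (Lemma \ref{Th:Basic}(ii)), there is an $\in$-minimal such set $a$. By Lemma \ref{Th:Basic}(iv), there is a set of towers such that each member of $a$ belongs to a value of one of them. Their union is a tower, with domain $\beta$ say. Extending it twice gives $a \subseteq V_\beta$ and $a \in V_{\beta+1}$, a contradiction.
\end{proof}

\begin{theorem} \label{Th:TransitiveModel}
Let $n \geq 1$. It follows from $\M$, $\Pi_{n+1}$-collection and $\Sigma_{n+2}$-induction on $\omega$ that some transitive set satisfies $\mathrm{Z}$ and strong $\Pi_n$-collection.
\end{theorem}

\begin{proof}
Apply Lemma \ref{Th:Reflection} to the resolution of Lemma \ref{Th:Ranks}, and let $A=\bigcup_{k \in \omega}A_k$. Every subset of $A_k$ belongs to $A_{k+1}$. So the transitive set $A$, which contains $\omega$, is closed under pairs, unions, subsets and powersets. Each subset of a member of $A$ that is definable over $\langle A,\in\rangle$ exists by $\Sigma_1$-separation, and therefore belongs to $A$. Thus $\langle A,\in\rangle$ satisfies $\mathrm{Z}$, as well as strong $\Pi_n$-collection.
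\end{proof}

Since strong $\Pi_n$-collection implies $\Pi_n$-collection, this proves (1).

\section[Collection over KPI and V=L]{Collection over $\KPI+V=L$} \label{Sec:KP}

Neither Lemma \ref{Th:Hull} nor Lemma \ref{Th:Reflection} uses powerset, so \cite[Theorems 5.4 and 5.6]{mck19} follow as well. Recall that in $\KPI$ the function $\alpha \mapsto L_\alpha$ is total, $\Delta_1$, and absolute for transitive models of $\KPI$ \cite[Chapter II]{bar75}. In particular, $V=L$ is equivalent over $\KPI$ to a $\Pi_2$-sentence $\sigma$.

\begin{theorem}
Let $n \in \omega$ and let $S$ be $\KPI+V=L$.
\begin{itemize}
\item[(I)] It follows from $S$, $\Pi_{n+1}$-collection and $\Sigma_{n+2}$-induction on $\omega$ that some transitive set satisfies $S$, strong $\Pi_n$-collection and foundation for all formulae.
\item[(II)] $S+\Pi_{n+1}\coll$ and $S+\textrm{strong }\Pi_n\coll$ prove the same $\Pi_{n+3}$-sentences.
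\end{itemize}
\end{theorem}

\begin{proof}
(I) The sets $L_\alpha$ form a $\Sigma_1$ resolution. Lemma \ref{Th:Reflection} gives a limit ordinal $\lambda>\omega$ such that $L_\lambda$ satisfies strong $\Pi_n$-collection. Like every limit level above $\omega$, $L_\lambda$ satisfies $\M^-$. It satisfies foundation for all formulae because its definable subclasses are sets. Hence it satisfies $\KPI$ and, by absoluteness, $V=L$.

(II) Let $T=\M^-+\sigma$. By Lemma \ref{Th:Basic}(i) and (ii), both theories lie between $T+\textrm{strong }\Pi_n\coll$ and $T+\Pi_{n+1}\coll$. Now apply Theorem \ref{Th:Conservativity}.
\end{proof}

\end{document}
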